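\documentclass[pra,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{Mode-Independent Entanglement Witnesses for Bright Squeezed Vacuum\\ and Their Ultimate Loss Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macroscopic Bell states of bright squeezed vacuum are observed with detectors that collect many modes at once. The Stokes-variance witnesses used for them are valid only if these modes are assumed to be independent. Here we construct witnesses for all four states that need no assumption about the modes. They reveal entanglement for any number $M$ of modes, any gain $\Gamma$ and any nonzero efficiency $\eta$. We also limit every test based on Stokes measurements: a separable state reproduces the full counting statistics up to an error exponentially small in $M(1-\eta)^2\tanh^2\Gamma$. A test with three settings attains the resulting loss scaling. We find the exact exponent when one beam is lossless and, in the high-gain limit, for arbitrary losses in both beams. The same measurements bound the Schmidt number and the negativity of mixed multimode states.
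\end{abstract}

\maketitle

\section{Introduction}

Entanglement between two bright beams of light is one of the few forms of macroscopic quantum correlation within experimental reach. Its standard source is high-gain parametric down-conversion, which produces bright squeezed vacuum (BSV) in the form of macroscopic polarization Bell states~\cite{Macrobell}. Such beams are usually multimode, and the detectors record only sums over the modes.

Simon and Bouwmeester~\cite{Simon} derived a separability condition for the singlet state. In its variance form~\cite{Iskhakov}, it compares the noise of the Stokes operators with the photon number. Stobi\'nska, T\"oppel, Sekatski and Chekhova~\cite{Stobinska} extended it to the three triplet states, and the conditions were tested with pulses of $10^5$--$10^6$ photons~\cite{Iskhakov,Kanseri}. However, Ref.~\cite{Stobinska} also showed that a product state of two multimode beams can violate the condition. These witnesses therefore require the assumption that the modes are independent.

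Later work introduced normalized Stokes operators~\cite{Zukowski}, a general mapping of two-qubit witnesses to optical fields~\cite{Ryu}, and refined variance conditions for four-mode fields~\cite{Woloncewicz}. The witnesses of Ref.~\cite{Ryu} tolerate any loss, and their proof extends to multimode beams. We will see that at high gain all of them fail as soon as each beam has two modes. The survival of entanglement under arbitrary loss is known for one mode per beam~\cite{Durkin}. Collective tests for many entangled pairs have also been proposed~\cite{Kofler,Gisti}. The loss-tolerant test of Ref.~\cite{Gisti} needs commutators with nonzero mean values, and those of the Stokes operators vanish for BSV. To our knowledge, neither an assumption-free witness for bright multimode Bell states nor a limit on such witnesses has been given.

In this paper we provide both. We replace the photon number of a beam by the length of its Stokes spin, which can be estimated with the same apparatus. The resulting witnesses hold for all states and detect BSV for every number of modes, gain and nonzero efficiency. We then determine how distinguishable the Stokes statistics of lossy BSV is from that of separable light, and show that our witnesses reach the optimal scaling.

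The paper proceeds as follows. Section~\ref{sec1} describes multimode BSV. Section~\ref{sec2} derives the witnesses and their loss tolerance. Section~\ref{sec3} treats entanglement measures: the distance to separable states, which limits all Stokes tests, the Schmidt number and the negativity. We conclude in Section~\ref{concl}.

\section{Multimode entangled squeezed vacuum}\label{sec1}

Let each of the beams $a$ and $b$ contain any set of spatio-temporal modes, with two polarizations per mode. The photon number $N$ and the Stokes operators $\St_{1,2,3}$ of a beam are sums over its modes. Since $\bm{\St}/2$ is an angular momentum commuting with $N$, the relation
\begin{equation}
\St_1^2+\St_2^2+\St_3^2=L(L+2)
\end{equation}
defines an operator $L$ with nonnegative integer eigenvalues. For one mode $L=N$. In general $L\le N$, because photons in different modes can pair into singlets~\cite{Karassiov,Adamson}. We call a joint eigenspace of $N$ and $L$ a \textit{sector} and label it by
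\begin{equation}
\lambda=(\lambda_1,\lambda_2)=\left(\tfrac{N+L}{2},\tfrac{N-L}{2}\right).
\end{equation}
A sector is the tensor product of the space $V_j$ of spin $j=L/2$ and a multiplicity space on which the Stokes operators act trivially.

A Stokes measurement uses wave plates, a polarizing beam splitter and two photon counters that do not resolve the modes. Its statistics depends on a two-beam state $\rho$ only through the \textit{polarization state} $\bar\rho$, obtained by projecting both beams onto sectors and tracing out the multiplicity spaces. Thus $\bar\rho$ is a direct sum of \textit{blocks} on $V_{j_a}\otimes V_{j_b}$, labeled by the sectors $\alpha$ of beam $a$ and $\beta$ of beam $b$. If $\rho$ is separable, so is $\bar\rho$. Conversely, attaching fixed vectors of the multiplicity spaces turns a separable $\bar\rho$ into a separable state of the same modes with the same Stokes statistics.

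The polarization state of $N$ photons can also be viewed as a permutation-invariant state of $N$ qubits~\cite{Adamson}. Loss that is independent of mode and polarization discards each qubit with probability $r=1-\eta$. If $\mathcal{E}(A)$ is the operator that applies a $2\times2$ matrix $A$ to the polarization of every photon, loss replaces $A$ by $r+\eta A$.

Our model of BSV consists of $M$ copies of the macroscopic singlet
\begin{equation}
|\Psi^{(-)}\rangle=(1-t)\sum_{n,m}(-1)^m t^{\frac{n+m}{2}}|n,m\rangle_a|m,n\rangle_b ,
\label{state}
\end{equation}
where $t=\tanh^2\Gamma$ and $N_0=\sinh^2\Gamma$ is the mean photon number per mode and polarization. The triplet states differ from it by a $\pi$ rotation of the Stokes vector of beam $b$, so it suffices to do all calculations for the singlet. Equation~(\ref{state}) gives
\begin{equation}
\av{\mathcal{E}(A)\otimes\mathcal{E}(B)}=\left[\frac{(1-t)^2}{\det(1-tA\,\mathrm{adj}B)}\right]^M
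\label{gen}
\end{equation}
before losses, with $\mathrm{adj}B=\sigma_yB^T\sigma_y$.

The lossless state has equal photon numbers in the two beams and zero total spin. Hence both beams occupy the same sector $\lambda$, and each block is a singlet of two spins $j$. To find its probability $P(\lambda)$, note that any unpolarized beam satisfies
\begin{align}
(x-y)\av{x^{n_H}y^{n_V}}&=\sum_\lambda P(\lambda)\Delta_\lambda(x,y),\label{char}\\
\Delta_\lambda(x,y)&=\frac{x^{\lambda_1+1}y^{\lambda_2}-y^{\lambda_1+1}x^{\lambda_2}}{L+1},\nonumber
\end{align}
because $n_H$ is uniform on $\lambda_2,\dots,\lambda_1$ within a sector. For BSV, $\av{x^{n_H}y^{n_V}}=g(x)g(y)$ with
\begin{equation}
g(x)=[1+N_0(1-x)]^{-M}=\sum_n q(n)x^n .
\end{equation}
Comparing coefficients gives, for $M\ge2$,
\begin{equation}
P(\lambda)=\frac{(M-1)(L+1)^2q(\lambda_1)q(\lambda_2)}{(\lambda_1+1)(M+\lambda_2-1)}.
\end{equation}
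As $\Gamma\to\infty$, the pair $\lambda/N_0$ acquires a density proportional to $(x_1-x_2)^2(x_1x_2)^{M-2}e^{-x_1-x_2}$. The degree of polarization of a single pulse, $p=L/N$, then has the density
\begin{equation}
\varrho_M(p)\propto p^2(1-p^2)^{M-2},\qquad 0<p<1 .
\label{density}
\end{equation}

\section{Entanglement witnesses}\label{sec2}

\subsection{Witnesses for arbitrary beams}

Let the signs $(\epsilon_1,\epsilon_2,\epsilon_3)$ be $(+,+,+)$ for $\Psi^{(-)}$, $(+,-,-)$ for $\Psi^{(+)}$, $(-,-,+)$ for $\Phi^{(+)}$ and $(-,+,-)$ for $\Phi^{(-)}$, as in Ref.~\cite{Stobinska}. For any function $f(\alpha,\beta)\ge0$ of the two sectors, define
\begin{equation}
\mathcal{W}_f=f\,w,\qquad w=L_aL_b+\sum_{i=1}^3\epsilon_i\St_i^a\St_i^b .
\label{Wf}
\end{equation}
Every separable state of the two beams, whatever its mode structure, satisfies
\begin{gather}
\av{\mathcal{W}_f}\ge0,\label{cond1}\\
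\sum_{i=1}^3\mathrm{Var}(\St_i^a+\epsilon_i\St_i^b)\ge2\av{L_a+L_b}.\label{cond2}
\end{gather}
Indeed, projection onto sectors is local, and $|\av{\bm\St}|\le L$ within a sector. This proves~(\ref{cond1}) for product states and, by linearity, for their mixtures. Next, any state of one beam obeys
\begin{equation}
\sum_i\mathrm{Var}(\St_i)\ge\av{L(L+2)}-\av{L}^2\ge2\av{L}.
\end{equation}
Variances add for product states and are concave under mixing, which proves~(\ref{cond2}).

For fixed spins these are standard arguments~\cite{Simon,Hofmann}. Our changes are the use of $L$ in place of $N$ and the filter $f$. With one mode per beam, (\ref{cond2}) coincides with the four witnesses of Ref.~\cite{Stobinska}. The counterexample given there has a two-photon singlet in each beam. It has $L_a=L_b=0$ and satisfies~(\ref{cond2}).

\subsection{Measurement}

Since $L\ge|\St_1|$, condition~(\ref{cond2}) remains valid with $L_{a,b}$ replaced by $|\St_1^{a,b}|$. This version uses only the three settings of Ref.~\cite{Stobinska}.

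The exact witnesses can be measured with random settings. Measure the Stokes component $\St_{\bf u}$ along a uniformly random unit vector $\bf u$. Let $\mu=(\mu_1,\mu_2)$ be the two counts in decreasing order, $l=\mu_1-\mu_2$ and $\mu'=(\mu_1-1,\mu_2+1)$. For a function $h$ of the sector and $l\ge1$, put
\begin{align}
D_0h&=\tfrac12[(l+1)h(\mu)-(l-1)h(\mu')],\label{est}\\
D_1h&=\tfrac12[(l+1)(l+2)h(\mu)-(l-1)(l-2)h(\mu')].\nonumber
\end{align}
For $l=0$, put $D_0h=h(\mu)$ and $D_1h=0$. Then $D_0h$ is an unbiased estimator of $h$, and ${\bf u}\,\mathrm{sgn}(\St_{\bf u})D_1h$ is one of $h\bm\St$. To see this, note that in a sector the averages over $\bf u$ of $\phi(\St_{\bf u})$ and ${\bf u}\,\phi(\St_{\bf u})$ equal
\begin{equation}
\frac{\sum_s\phi(s)}{L+1}\quad\text{and}\quad\frac{\bm\St\sum_s s\,\phi(s)}{L(L+1)(L+2)},
\end{equation}
where $s=-L,-L+2,\dots,L$. For the functions~(\ref{est}), both sums telescope.

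Applying these estimators to the two beams, with independent directions, measures any $\mathcal{W}_f$. For bounded $f$, the value obtained in one pulse is bounded by a polynomial in the photon numbers. As a simple example, $\av{L}$ is the mean of $\max(2|\St_{\bf u}|-1,0)$.

\subsection{Loss tolerance of the variance test}

Take equal efficiencies and let $\bar n=\eta N_0$. The total Stokes vector vanishes before losses. Afterwards only partition noise is present, so the left side of~(\ref{cond2}) is $12Mr\bar n$.

In one beam, $\St_1$ is the difference of two sums of $M$ geometric variables. Its variance is $\sigma^2=2M\bar n(1+\bar n)$, and $\av{\St_1^4}=3(1+1/M)\sigma^4+\sigma^2$. H\"older's inequality gives
\begin{equation}
\av{|\St_1|}\ge\sigma^3\av{\St_1^4}^{-1/2}\ge\min(\sigma,\sigma^2)/\sqrt7 .
\end{equation}
Using $\bar n/(1+\bar n)\le t$, we find that the three-setting test detects BSV at any brightness whenever
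\begin{equation}
r\le\tfrac14\quad\text{and}\quad Mtr^2\le\tfrac1{32}.
\label{simple}
\end{equation}
At high gain, $\St_1/\bar n$ becomes the difference of two gamma variables of shape $M$, whose mean modulus is $2M\binom{2M}{M}4^{-M}$. Since $\av{L}/\av{|\St_1|}\to2$, condition~(\ref{cond2}) is then violated for
\begin{equation}
r<\frac43\binom{2M}{M}4^{-M}.
\end{equation}
For $M=1$ this is the known threshold $\eta>1/3$~\cite{Simon}. For $M=2$, $10$ and $100$, the tolerated losses are $50\%$, $23\%$ and $7.5\%$.

For comparison, the intensity witnesses of Ref.~\cite{Ryu} test the two-qubit state with correlations $\av{\St^a_\mu\St^b_\nu}/\av{N_aN_b}$, where $\St_0=N$. For BSV this is a Werner state, with visibility
\begin{equation}
\frac{2MN_0(N_0+1)}{4M^2N_0^2+2MN_0(N_0+1)}=\frac1{1+2Mt}.
\end{equation}
It is separable for $Mt\ge1$, even without losses. With normalized Stokes operators, the visibility at high gain tends to $\av{p^2}/3=1/(2M+1)$, by Eq.~(\ref{density}). For $M\ge2$ and high gain, both families therefore fail.

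\subsection{Arbitrary losses}\label{anyloss}

A filter removes the efficiency threshold altogether. Let $\eta_a,\eta_b>0$ and $\xi=tr_ar_b$, and let $f$ select the block $\alpha=\beta=(n,0)$. We show that
\begin{equation}
\av{\mathcal{W}_f}<0\quad\text{if}\quad n\ge2k_0+1,\qquad k_0=\frac{(M-1)\xi}{1-\xi}.
\label{always}
\end{equation}

In Eq.~(\ref{gen}), with losses included, take $A$ and $B$ to be $x$ and $y$ times the projectors onto polarizations with Stokes directions $\bf u$ and $\bf v$. The determinant becomes
\begin{equation}
(1-\xi)^2\left[(1-X)(1-Y)-cXY/\xi\right],
\end{equation}
where $X=tr_b\eta_ax/(1-\xi)$, $Y=tr_a\eta_by/(1-\xi)$ and $c=(1-{\bf u}\cdot{\bf v})/2$. The coefficient of $x^ny^n$ in Eq.~(\ref{gen}) is the spin $Q$ function of our block. It is proportional to $\sum_{k=0}^n a_k(k+1)c^k$, with
\begin{equation}
a_k\propto\frac{\xi^{n-k}}{k+1}\binom{M+k-1}{k}\binom{M+n-1}{n-k}^2 .
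\end{equation}
We normalize $a_k$ to a probability distribution and denote its averages by a bar. For $\xi=0$, only $k=n$ survives.

The mean of $\bm\St^a\cdot\bm\St^b$ is $(n+2)^2$ times the $Q$ average of ${\bf u}\cdot{\bf v}$, and $c$ is uniform on $[0,1]$ for random directions. Hence, in this block,
\begin{equation}
\av{w}=n^2-(n+2)^2\,\overline{\left[\tfrac{k}{k+2}\right]}=2\,\overline{\left[\tfrac{(n-k)^2}{k+2}\right]}-2\bar k .
\end{equation}
Summing the recurrence $(n-k)^2a_k/(k+2)=\xi(M+k)a_{k+1}$ and using convexity, we obtain
\begin{equation}
\frac{(n-\bar k)^2}{\bar k+2}\le\overline{\left[\tfrac{(n-k)^2}{k+2}\right]}\le\xi(M-1+\bar k).
\label{chain}
\end{equation}
If $\bar k>k_0$, the right side is smaller than $\bar k$, so $\av{w}<0$. If $\bar k\le k_0$, then~(\ref{chain}) implies $(n-\bar k)^2\le k_0(k_0+2)$, so $n<2k_0+1$. This proves~(\ref{always}). For $M=1$, every $n\ge1$ works, in agreement with Ref.~\cite{Durkin}.

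For large $M$, the filter accepts very few pulses. We now show that some such cost is unavoidable.

\section{Entanglement measures}\label{sec3}

\subsection{Distance to separable states}

The entanglement visible to Stokes measurements is quantified by
\begin{equation}
\delta=\inf_{\sigma\ \mathrm{separable}}\tfrac12\|\bar\rho-\sigma\|_1 ,
\end{equation}
which cannot grow under further losses. Separable states reproduce the counting statistics of $\rho$, in all settings, within total variation distance $\delta$. A test valid for all separable states, with a fixed error probability below $1/2$, therefore needs at least of order $1/\delta$ pulses. This remains true if the settings are chosen adaptively.

Let $\eta=\min(\eta_a,\eta_b)\in(0,1)$ and $r=1-\eta$. Define
\begin{equation}
F=\left[\sqrt{(1+N_0)(1+\eta N_0)}-\sqrt\eta\,N_0\right]^{-2},
\end{equation}
the fidelity between thermal states with mean photon numbers $N_0$ and $\eta N_0$. We will prove that, for all $M$ and $\Gamma$,
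\begin{equation}
\delta\le\left(2+\frac{Mtr^2}{\eta^2}\right)F^M,\qquad F\le\frac1{1+tr^2/4}.
\label{nogo}
\end{equation}
If the other beam is lossless, the exponent is exact:
\begin{equation}
\delta=F^{M+o(M)}\qquad(M\to\infty),
\label{exact}
\end{equation}
and a witness~(\ref{Wf}) certifies entanglement with the optimal number $F^{-M+o(M)}$ of pulses.

Equation~(\ref{nogo}) implies $\delta\le(2+Mtr^2/\eta^2)e^{-Mtr^2/5}$. Together with~(\ref{simple}), it shows that the tolerable loss scales as $1/(\sqrt M\tanh\Gamma)$ when $Mt$ is large, and that the variance test attains this scaling.

For the nominal parameters of Ref.~\cite{Iskhakov}, $M\approx10^6$, $N_0\approx0.12$ and $\eta\approx0.57$, Eq.~(\ref{nogo}) gives $\delta<10^{-2800}$ in our model. The light itself is entangled. However, no processing of its Stokes data could establish this without an assumption such as the independence of the modes.

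\subsection{Separability of the blocks}\label{blocks}

Suppose that only beam $b$ is lossy, so that $\alpha=\lambda$. We show that
\begin{equation}
\text{the block }(\lambda,\beta)\text{ is entangled}\iff\beta_1>\lambda_2 ,
\label{iff}
\end{equation}
and that $\av{w}=-2(\beta_1-\lambda_2)$ in every entangled block. Our witnesses thus miss no entangled block.

Let $j$ and $j'$ be the spins of $\lambda$ and $\beta$, and let $2\kappa$ be the number of lost photons. Put $d=|j-j'|$ and $\kappa_0=j+j'$, so that $\kappa-\kappa_0=\lambda_2-\beta_1$. The block is rotation invariant, hence determined by the distribution of its total spin $J\in\{d,\dots,\kappa_0\}$~\cite{Schliemann,Breuer}. In terms of $J$,
\begin{equation}
w=2[J(J+1)-d^2-\kappa_0].
\label{wJ}
\end{equation}

Before losses, the spin of beam $a$ and the qubits of beam $b$ form a singlet. Therefore $J$ equals the spin of the lost qubits. The qubits of beam $b$ alone are maximally mixed on their spin-$j$ subspace. Given $j'$, the probability of $J$ is consequently proportional to the multiplicity of spin $J$ among $2\kappa$ qubits,
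\begin{equation}
c_J-c_{J+1}=\frac{(2J+1)(2\kappa)!}{(\kappa+J+1)!\,(\kappa-J)!},
\label{weights}
\end{equation}
where $c_J=\binom{2\kappa}{\kappa-J}$ vanishes for $J>\kappa$. Since $(\kappa+J+1)c_{J+1}=(\kappa-J)c_J$, the product of $J(J+1)$ and~(\ref{weights}) equals $(J^2+\kappa)c_J-[(J+1)^2+\kappa]c_{J+1}$. Summing over $J$ gives
\begin{equation}
\av{w}=2(\lambda_2-\beta_1)-\frac{2(2j+1)(2j'+1)\,c_{\kappa_0+1}}{c_d-c_{\kappa_0+1}} .
\label{wblock}
\end{equation}
If $\beta_1>\lambda_2$, the last term vanishes and the witness is negative.

If $\beta_1\le\lambda_2$, that is $\kappa\ge\kappa_0$, we construct a separable decomposition. By symmetry, let $j\ge j'$. The Clebsch--Gordan coefficients give the product vector $|j,-j\rangle|j',j'\rangle$ a weight proportional to
\begin{equation}
\pi_J=\frac{2J+1}{(\kappa_0+J+1)!\,(\kappa_0-J)!}
\end{equation}
on total spin $J$. Applying the total lowering operator $y$ times produces a multiple of $|j,-j\rangle|j',j'-y\rangle$. It multiplies $\pi_J$ by
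\begin{equation}
\varphi_y(Z)=\prod_{i=0}^{y-1}(Z-Z_i),
\end{equation}
where $Z=J(J+1)$ and $Z_i=(d+i)(d+i+1)$. Averaging over joint rotations shows that the weights $\pi_J\varphi_y(Z)$ describe a separable state for each $y=0,\dots,2j'$.

The weights~(\ref{weights}) are proportional to $\pi_JR(Z)$, with
\begin{equation}
R(Z)=\prod_{h=\kappa_0+1}^{\kappa}\frac1{h(h+1)-Z}.
\end{equation}
At all allowed values of $Z$, Newton's interpolation formula gives $R(Z)=\sum_{y=0}^{2j'}R[Z_0,\dots,Z_y]\varphi_y(Z)$. All derivatives of $R$ are nonnegative on $[Z_0,Z_{2j'}]$, so the divided differences $R[Z_0,\dots,Z_y]$ are nonnegative. The block is a mixture of separable states, which completes the proof of~(\ref{iff}).

\subsection{Weight of the entangled blocks}

To prove~(\ref{nogo}), we may remove the losses from the better beam, which we call $a$. By~(\ref{iff}), $\delta$ is then at most $\Pr(\beta_1>\lambda_2)$.

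Let $T(\beta|\lambda)$ be the probability that loss takes sector $\lambda$ to $\beta$. Equation~(\ref{char}) implies
\begin{equation}
\sum_\beta T(\beta|\lambda)\Delta_\beta(x,y)=\eta^{-1}\Delta_\lambda(r+\eta x,r+\eta y).
\end{equation}
With $\Bin(k|m)=\binom mk\eta^kr^{m-k}$, comparison of coefficients yields
\begin{align}
T(\beta|\lambda)=\frac{L_b+1}{\eta(L+1)}\big[&\Bin(\beta_1+1|\lambda_1+1)\Bin(\beta_2|\lambda_2)\nonumber\\
{}-{}&\Bin(\beta_1+1|\lambda_2)\Bin(\beta_2|\lambda_1+1)\big].
\label{T}
\end{align}
For $\beta_1\ge\lambda_2$ the second term vanishes. We sum the first with the help of the identity $\sum_{i>k}(i-\eta m)\Bin(i|m)=\eta(m-k)\Bin(k|m)$. For any $z\ge1$,
\begin{align}
\Pr(\beta_1\ge\lambda_2|\lambda)&=\sum_{i>\lambda_2}\frac{i-\eta\lambda_2}{\eta(L+1)}\Bin(i|\lambda_1+1)\nonumber\\
&=\sum_{i\ge\lambda_2}\Bin(i|\lambda_1+1)\le x^{\lambda_1+1}y^{\lambda_2},
\end{align}
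where $x=r+\eta z$ and $y=1/z$.

To average over $\lambda$, apply $x\partial_x-y\partial_y$ to Eq.~(\ref{char}). This turns $\Delta_\lambda$ into $x^{\lambda_1+1}y^{\lambda_2}+y^{\lambda_1+1}x^{\lambda_2}$. Hence
\begin{equation}
\Pr(\beta_1\ge\lambda_2)\le\{x+y+(x-y)[\nu(x)-\nu(y)]\}g(x)g(y),
\label{chernoff}
\end{equation}
with $\nu(x)=xg'(x)/g(x)$. The product $g(x)g(y)$ is minimal at
\begin{equation}
z^2=\frac{1+\eta N_0}{\eta(1+N_0)}.
\end{equation}
Put $\zeta=(1+N_0)z-N_0\ge1$. Then $g(x)=(\eta z\zeta)^{-M}$ and $g(y)=(\zeta/z)^{-M}$, so $g(x)g(y)=F^M$. Moreover, $x+y\le2$ because $\eta z\le1$, and
\begin{gather}
0\le x-y\le z^2-1=\frac{r}{\eta(1+N_0)},\\
\nu(x)-\nu(y)=\frac{MN_0r}{\eta z\zeta}\le\frac{MN_0r}{\eta}.
\end{gather}
This proves the first part of~(\ref{nogo}). For the second, write $\eta N_0=\sinh^2\Gamma'$. Then $F^{-1}=\cosh^2(\Gamma-\Gamma')$, and
\begin{equation}
\sinh(\Gamma-\Gamma')=\frac{rN_0}{\sinh(\Gamma+\Gamma')}\ge\frac{r\sqrt t}{2}.
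\end{equation}

We turn to~(\ref{exact}), with beam $a$ lossless. The counts $n_V^a$ and $n_V^b$ are independent, and $\beta_1\ge n_V^b$ while $\lambda_2\le n_V^a$. Hence $\Pr(\beta_1>\lambda_2)\ge\Pr(n_V^b>n_V^a)$. The difference $n_V^b-n_V^a$ is a sum of $M$ independent, identically distributed variables. Its generating function is $g(r+\eta z)g(1/z)$, with minimum $F^M$. By Cram\'er's theorem~\cite{Dembo}, the last probability is $F^{M+o(M)}$.

Let $f$ select the blocks with $\beta_1>\alpha_2$ and $N_{a,b}\le CM$. For a large enough constant $C$, the cutoff removes a probability much smaller than $F^M$. Since $\av{w}\le-2$ in every selected block,
\begin{equation}
\av{\mathcal{W}_f}\le-F^{M+o(M)},\qquad\|\mathcal{W}_f\|\le2C^2M^2 ,
\end{equation}
which proves~(\ref{exact}).

The estimator of this witness, built from~(\ref{est}), is bounded by a polynomial in $M$. It is nonzero only if $\mu_1^b>\mu_2^a$, which implies $\beta_1>\alpha_2$. For BSV it is therefore nonzero with probability $F^{M+o(M)}$, and its mean conditioned on being nonzero is at most $-e^{-o(M)}$. For separable states the conditional mean is nonnegative. By Hoeffding's inequality, $e^{o(M)}$ nonzero values distinguish the two cases, and collecting them takes $F^{-M+o(M)}$ pulses.

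\subsection{High gain with losses in both beams}

At high gain the exponent can be found for two lossy beams as well. Fix $M\ge2$ and $\eta_a,\eta_b\in(0,1)$. Define a critical degree of polarization by
\begin{equation}
\frac{2p_c}{1-p_c}=\frac{r_a}{\eta_a}+\frac{r_b}{\eta_b},
\end{equation}
and let $\Omega_M(p_0)=\int_{p_0}^1\varrho_M(p)\,dp$. We prove two statements for every $p_0\in(p_c,1)$. First, the witness that selects $L_a>p_0N_a$ is negative at all sufficiently high gains. Second,
\begin{equation}
C_0\,\Omega_M(p_0)\le\liminf_{\Gamma\to\infty}\delta\le\limsup_{\Gamma\to\infty}\delta\le\Omega_M(p_c),
\label{bright}
\end{equation}
where $C_0>0$ does not depend on $M$. By Eq.~(\ref{density}), both limits of $\delta$ equal $(1-p_c^2)^{M+o(M)}$.

For equal efficiencies, $p_c=1-\eta$. The detectable entanglement thus resides in the pulses whose degree of polarization exceeds the loss.

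We condition on the initial sector $\lambda$ and the final sectors $\alpha,\beta$. Call this triple typical if every $|\alpha_i-\eta_a\lambda_i|$ and $|\beta_i-\eta_b\lambda_i|$ is at most $N^{2/3}$. By Eq.~(\ref{T}) and Hoeffding's inequality, atypical triples have a probability, given $\lambda$, smaller than any power of $1/N$.

Consider typical triples with $N\to\infty$ and $p$ bounded away from zero. For loss in a single beam, $d/\kappa=p+o(1)$. The ratio $c_{J+1}/c_J$ decreases with $J$, and equals $(1-p)/(1+p)+o(1)$ at fixed $k=J-d$. Thus $k$ becomes geometric with mean $m=(1-p)/(2p)$, and the last term of Eq.~(\ref{wblock}) is exponentially small.

In the Heisenberg picture, the rotation-covariant channel $\lambda\to\beta$ maps $\bm\St$ to $\gamma_b\bm\St$. Equation~(\ref{wblock}) gives
\begin{equation}
\gamma_bL(L+2)=LL_b+2(\beta_1-\lambda_2)+o(1),
\end{equation}
and likewise for beam $a$. With both losses, $\av{w}=L_aL_b-\gamma_a\gamma_bL(L+2)$. Since $(\beta_1-\lambda_2)/L_b=1-mr_b/\eta_b+o(1)$, we find, uniformly,
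\begin{equation}
\av{w}=\frac{2L_aL_b}{L}[\theta-1+o(1)],\quad\theta=\frac{p_c(1-p)}{p(1-p_c)} .
\label{wtwo}
\end{equation}
The selected typical triples have $p\ge p_0-o(1)$. Each therefore has $\av{w}$ below a fixed negative multiple of $N$. Their probability tends to $\Omega_M(p_0)>0$, while atypical triples and small $N$ contribute $O(1)$. This proves the first statement.

For~(\ref{bright}), assume first that $\tau=\eta_b/\eta_a<1$. We need the distribution of $k=J-d$ in the two-beam state, where now $d=j_a-j_b$. Any invariant state on $V_j\otimes V_{j'}$ arises from the spin-$j$ singlet through a covariant channel $V_j\to V_{j'}$. For a definite $J=|j-j'|+k$, this channel embeds $V_j$ in $V_{j'}\otimes V_J$ and discards $V_J$.

We use the Holstein--Primakoff contraction~\cite{HP,Guta}, which identifies $|j,j-y\rangle$ with the Fock state $|y\rangle$. Let $j\to\infty$ and $j'/j\to G\ne1$ at fixed $k$. The embedding intertwines the lowering operators. In the limit it maps the input creation operator to $\sqrt G\,c^\dagger+\sqrt{1-G}\,e^\dagger$ for $G<1$, and to $\sqrt G\,c^\dagger+\sqrt{G-1}\,e$ for $G>1$. Here $c$ is the output mode and $e$ the discarded one. The Clebsch--Gordan coefficients converge to the amplitudes of this beam splitter or amplifier, with $|k\rangle$ at its second input. The limit is an isometry, so output states converge in trace norm.

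The two-beam state corresponds to the composite channel $V_{j_a}\to V_j\to V_{j_b}$. In the limit, this is an amplifier of gain $1/\eta_a$ followed by a beam splitter of transmissivity $\eta_b$. Each has a thermal second input of mean $m$. The vacuum is thus mapped to a thermal state of mean
\begin{equation}
\eta_b\frac{r_a}{\eta_a}(1+m)+r_bm=\tau+\eta_b(\theta-1).
\end{equation}
On the other hand, Eq.~(\ref{wJ}) reads $w=2[(2d+1)k+k^2-L_b]$, so the mean of $k$ stays bounded by Eq.~(\ref{wtwo}). For any limit point of the distribution of $k$, the same output is obtained by transmitting $k$ photons with probability $1-\tau$. This binomial thinning is injective. Hence $k$ converges to a geometric variable with mean
\begin{equation}
\bar k=\frac{\tau+\eta_b(\theta-1)}{1-\tau}.
\end{equation}

If $p<p_c$, then $\bar k>\tau/(1-\tau)$. Consider on $V_{j_a}\otimes V_{j_b}$ the state with weights~(\ref{weights}), choosing $\kappa$ so that $(\kappa-d)/(2d)\to\bar k$. This choice has $\kappa\ge j_a+j_b$, so the state is separable by Section~\ref{blocks}. Its distribution of $k$ has the same limit, and the trace distance between the two states tends to zero. Averaging over the triples, by convexity and bounded convergence, gives the upper bound in~(\ref{bright}).

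If $p>p_0$, use the projector $\Pi$ onto $k=0$. Its partial trace over beam $b$ is $(2d+1)/(L_a+1)$ times the identity. The operator $\Pi-(2d+1)/(L_a+1)$ therefore has a nonpositive mean in separable states, and norm at most one. Its mean in our state tends to
\begin{equation}
\frac1{1+\bar k}-(1-\tau)\ge(1-\tau)\eta_b[1-\theta(p_0)]=2C_0 .
\end{equation}
Summing this operator over the blocks with $L_a>p_0N_a$ and $L_a>L_b$ gives the lower bound. Finally, for $\eta_a=\eta_b$ we slightly decrease one efficiency for the lower bound and increase it for the upper bound. The monotonicity of $\delta$ and the continuity of $p_c$ complete the proof.

\subsection{Schmidt number and negativity}

The operational measure considered in Ref.~\cite{Stobinska}, the Fedorov ratio, applies only to pure states. The operator $L$ gives ratios that apply to all states, in the spirit of witness-based bounds for atomic ensembles~\cite{Fadel}. Let $\mathcal{V}=1+\frac12\sum_i(\St_i^a+\epsilon_i\St_i^b)^2$. The mixed-state Schmidt number $\mathcal{K}$~\cite{Terhal} and the trace norm that defines the negativity~\cite{Vidal} obey
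\begin{equation}
\mathcal{K}\ge\frac{\av{L_a+1}}{\av{\mathcal{V}}},\qquad
\|\rho^{PT}\|_1\ge\frac{\av{L_a+1}^2}{\av{(L_a+1)\mathcal{V}}}.
\label{measures}
\end{equation}
All these mean values can be measured with the estimators~(\ref{est}).

To prove~(\ref{measures}), pass to $\bar\rho$ and average over joint rotations. This increases neither quantity, and each block $\omega$ acquires maximally mixed marginals. A vector of Schmidt rank $\mathcal{K}$ satisfies $|\psi\rangle\langle\psi|\le\mathcal{K}\rho_a\otimes1$. Also, $\pm X^{PT}\le\mathrm{Tr}_bX\otimes1$ for any $X\ge0$, which we apply to the positive and negative parts of $\omega^{PT}$. Hence $\omega\le Q/(L_a+1)$, both for $Q=\mathcal{K}$ and for $Q=\|\omega^{PT}\|_1$.

Spread the probability of each $J$ uniformly over the interval $[J^2,(J+1)^2]$. The resulting density on the half-line is at most $Q/(L_a+1)$. Its mean, $\av{J(J+1)}+1/2=\av{\mathcal{V}}/2$, is therefore at least $(L_a+1)/(2Q)$. Averaging over the blocks gives~(\ref{measures}), with the Cauchy--Schwarz inequality used for the second bound.

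For lossless BSV, both bounds equal $\av{L+1}$, which is $2N_0+1$ for one mode. This is exactly $\|\bar\rho^{PT}\|_1$, so Stokes data cannot certify a larger negativity. The quadratic growth with $N_0$ found in Ref.~\cite{Stobinska} includes coherence between different photon numbers, which these data do not contain.

\section{Conclusions}\label{concl}

We have obtained entanglement witnesses for the four macroscopic Bell states that require no assumption about the modes of the beams. They detect multimode BSV at any gain and any nonzero efficiency, including the bright regime where the earlier assumption-free witnesses fail. The simplest uses three settings and tolerates losses of order $1/(\sqrt M\tanh\Gamma)$. Beyond this scale, every Stokes test needs exponentially many pulses. At a given efficiency, a practical assumption-free test thus requires a limited number of collected modes, or detection that resolves them.

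The witnesses and the bounds~(\ref{measures}) hold for all states. The results on BSV assume equal gains in all modes, uniform losses and photon-number-resolving detectors. The exponent of the distance to separable states is exact for one lossless beam and in the high-gain limit. For two lossy beams at finite gain we have only the bound~(\ref{nogo}), and the exact exponent remains open.

\end{document}
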